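\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, bbm}
\usepackage[a4paper]{geometry}

\newcommand{\real}{\mathbb{R}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\myE}{\mathbb{E}}
\newcommand{\myP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CRPS}{\mathrm{CRPS}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\bf \Large Randomized EasyUQ: \\ Exactly Calibrated Predictive Distributions from \\[1mm]
Single-valued Model Output}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Can predictive distributions that are learned from single-valued model output be guaranteed to be calibrated on new data, without a loss of sharpness? The EasyUQ technique, and Isotonic Distributional Regression (IDR) in general, are calibrated in-sample, but not out-of-sample. We show that a small change repairs this: the new case joins the isotonic fit with a uniformly distributed fractional label. Under exchangeability, the probability integral transform of the resulting forecast is exactly uniform, for every sample size and every partial order. A smooth version is exactly calibrated at every bandwidth, which answers a question of Biegert, Resin, Jordan and Lerch. For independent data, the coverage at level $\alpha$, given a training archive of size $n$, has variance at most $\alpha(1-\alpha)/(n+1)$, and for the unsmoothed version it has Gaussian tails. Thus a method that fits an infinite-dimensional model, and holds out no data, is as reliable as split conformal prediction. No assumption on complexity, stability or smoothness is needed. Upper prediction bounds remain valid given that the model output is extreme. For real-valued output, the mean continuous ranked probability score is within the optimal $O(n^{-2/3})$ of the best isotonic forecast, whether or not isotonicity holds. If it does hold, calibration extends to every range of the model output, up to an error of order $n^{-1/2}$.
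\end{abstract}

\section{Introduction} \label{sec:intro}

A recent study of Isotonic Distributional Regression (IDR, \cite{Henzi2021}) by Biegert et al.~\cite{Biegert2026} ends as follows.
\begin{quote} \small
``It remains an open problem how to smooth IDR in a way that produces well-calibrated predictions.''
\end{quote}
The problem is part of a larger one. Walz et al.~\cite{Walz2024} proposed IDR, under the name of EasyUQ, as a tuning-free way of turning the single-valued output of a computer model into a predictive distribution, and they added kernel smoothing to obtain densities. Their key competitor is conformal prediction \cite{Vovk2019}. The two approaches have complementary strengths. EasyUQ adapts the spread and shape of the forecast to the model output and minimizes proper scores, but its finite-sample calibration concerns the training data. Conformal prediction is calibrated on new data, but in its standard form it issues translates of a single distribution. The gap is visible in practice. Out of sample, the probability integral transform (PIT) of EasyUQ has spikes at simple fractions, and kernel smoothing replaces the spikes with other departures from uniformity \cite{Biegert2026}.

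Can one method have both strengths? We show that it can. To predict at a new model output, append it to the training archive, give it a label $\tau$ drawn uniformly from $(0,1)$, and run the usual isotonic regression. We call this \emph{Randomized EasyUQ}. It has the following properties.
\begin{enumerate}
\item Its PIT is exactly uniform, and so is that of a smooth version, for every kernel and bandwidth (Theorem \ref{thm:exact}).
\item Its coverage for the training archive at hand is as concentrated as that of split conformal prediction, on any partially ordered space (Theorem \ref{thm:archive}).
\item Its calibration persists on ranges of the model output, without any choice of bins (Theorem \ref{thm:output}).
\item It is sharp at the minimax rate, and it stays close to basic EasyUQ (Theorem \ref{thm:sharp}).
\end{enumerate}
The second property is our main result. Methods that use the same data for fitting and for calibration can have correct coverage on average, and yet fail badly for a sizeable share of training archives \cite{Bian2023}. We show that this never happens here, even on spaces where IDR overfits completely.

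Section \ref{sec:method} defines the method and states exact calibration. Section \ref{sec:conditional} turns to conditional calibration, and Section \ref{sec:sharp} to sharpness. Section \ref{sec:discussion} discusses limitations. All proofs are in the appendices.

Two ingredients are not new. Appending the test case with label 0 or 1 is the Venn--Abers construction \cite{Vovk2014}, which Allen et al.~\cite{Allen2025} carried over to IDR. Randomizing the dual variable of a quantile regression to obtain exact coverage is due to Gibbs et al.~\cite{Gibbs2025}, for linear function classes. The unsmoothed case of Theorem \ref{thm:exact} combines these two ideas. The original contributions are the exactly calibrated smoothing, the concentration inequalities along with the counting argument behind them, and the results on conditioning and sharpness.

\section{Randomized EasyUQ} \label{sec:method}

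The training archive consists of model output--outcome pairs $(X_i, Y_i) \in \cX \times \real$ for $i = 1, \dots, n$, and $(X,Y) = (X_{n+1}, Y_{n+1})$ is a new pair. The space $\cX$ carries a measurable partial order $\preceq$. EasyUQ is the case $\cX = \real$. Other orders arise for ensembles or for the output of several models \cite{Henzi2021}.

\subsection{Assessing calibration out of sample} \label{sec:assess}

A continuous predictive cumulative distribution function (CDF) $F$ is probabilistically calibrated if the PIT $F(Y)$ is uniform on $(0,1)$ \cite{Gneiting2007}. If $F$ has jumps, we ask for a uniform variable $U$ with $F(Y-) \le U \le F(Y)$. The quantiles $q_\alpha = \inf\{y : F(y) \ge \alpha\}$ then satisfy
\begin{equation} \label{eq:interval}
\{\alpha \le U < \beta\} \subseteq \{q_\alpha \le Y \le q_\beta\},
\end{equation}
so all prediction intervals have at least nominal coverage.

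Given labels $z_1, \dots, z_N$ at outputs $x_1, \dots, x_N$, the \emph{isotonic fit} is the minimizer of $\sum_i (\theta_i - z_i)^2$ subject to $\theta_i \ge \theta_j$ whenever $x_i \preceq x_j$. Basic EasyUQ defines $\hat F_x(y)$ as the fit to the labels $\one\{Y_i \le y\}$. It is interpolated linearly in $x$, and is constant beyond the training outputs.

This forecast has no distribution-free coverage guarantee, even under isotonicity. Let $Y$ be uniform on $(0,1)$ and $X = e^{\lambda Y}$. If $Y$ falls between neighboring training outcomes $y < y'$, then $\hat F_X$ is a two-point distribution on $y$ and $y'$, and the weight of $y'$ tends to zero as $\lambda \to \infty$. If $Y$ falls outside the training range, then $\hat F_X$ is a point mass at a training outcome. Hence, for every $n$, the coverage of the central 90\% interval tends to zero as $\lambda \to \infty$.

\subsection{Randomized EasyUQ: Appending a fractional label} \label{sec:discrete}

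Let $\Theta_x(z_1, \dots, z_n; \tau)$ be the last coordinate of the isotonic fit to the labels $z_1, \dots, z_n, \tau$ at the outputs $X_1, \dots, X_n, x$. Draw $\tau$ uniformly from $(0,1)$, independently of the data and afresh for each forecast. The Randomized EasyUQ CDF is
\begin{equation} \label{eq:discrete}
F^{\tau}_x(y) = \Theta_x\big(\one\{Y_1 \le y\}, \dots, \one\{Y_n \le y\}; \, \tau\big).
\end{equation}
The same $\tau$ is used at all thresholds $y$. The function $F_x^\tau(y)$ is nondecreasing in $y$ and $\tau$, and nonincreasing in $x$ (Appendix \ref{app:exact}). So the forecasts are stochastically ordered, as in EasyUQ. For $\cX = \real$, each evaluation takes one run of the pool-adjacent-violators algorithm.

The forecast assigns mass $\tau/(1 + \#\{i : X_i \preceq x\})$ to $-\infty$, and mass $(1-\tau)/(1 + \#\{i : X_i \succeq x\})$ to $+\infty$. For real-valued output these masses are negligible except near the ends of the training range, which is where basic EasyUQ risks being too narrow \cite{Walz2024}. If the outcome has known bounds, the masses can be moved there.

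The curves $F^0_x$ and $F^1_x$ bound the conformal IDR band of Allen et al.~\cite{Allen2025}; see \cite{vanderLaan2025} for a related construction. That band contains a calibrated CDF, but one that depends on the unknown outcome. In contrast, \eqref{eq:discrete} can be issued at the time of the forecast.

To handle tied outcomes, attach independent uniform variables $V_i$ to all cases, and order the pairs $(Y_i, V_i)$ lexicographically. The PIT $U$ is \eqref{eq:discrete} at $x = X$, with training labels $\one\{(Y_i,V_i) < (Y,V)\}$. Then $F^\tau_X(Y-) \le U \le F^\tau_X(Y)$, and $U = F^\tau_X(Y)$ in the absence of ties.

\subsection{Smooth version: Kernel smoothing under calibration preservation} \label{sec:smooth}

Let $K$ be a CDF with a bounded, continuous and positive density $\kappa$, such as a Gaussian or Student-$t$ CDF, and fix a bandwidth $h > 0$. We smooth the labels instead of the fit, and set
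\begin{equation} \label{eq:smooth}
F^{\tau,h}_x(y) = \Theta_x\big(z_1(y), \dots, z_n(y); \, \tau\big), \qquad
z_i(y) = K\Big( \frac{y - Y_i}{h} + K^{-1}(\tau) \Big).
\end{equation}
The offset $K^{-1}(\tau)$ ensures that a training case with outcome $y$ receives the same label as the new case. The function \eqref{eq:smooth} is nondecreasing in $y$ and nonincreasing in $x$, and it has a density on $\real$ that is bounded by $\sup \kappa / h$. Its PIT is $U = F^{\tau,h}_X(Y)$. We refer to \eqref{eq:discrete} as the case $h = 0$.

\begin{theorem} \label{thm:exact}
If the $n+1$ pairs $(X_i,Y_i)$ are exchangeable, then $U$ is uniform on $(0,1)$, for every $n$, every partial order, and every $h \ge 0$.
\end{theorem}

Isotonicity is not assumed. Hence the PIT has neither spikes nor a smoothing bias, which solves the problem quoted in Section \ref{sec:intro}. Some randomization is unavoidable for such a guarantee: if $(X,Y)$ is constant, then any nonrandomized continuous forecast has a constant PIT.

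\section{Conditional calibration} \label{sec:conditional}

From now on the pairs are independent and identically distributed.

\subsection{Conditioning on the training archive} \label{sec:archive}

A forecaster fits once and predicts many times. The relevant quantity is therefore
\[
C_\alpha = \myP(U \le \alpha \mid \cD),
\]
where $\cD$ is the training archive, including its tie-breakers. Theorem \ref{thm:exact} says only that $\myE C_\alpha = \alpha$.

For split conformal prediction with $n$ held-out cases, the coverage given the data has a beta distribution, with variance close to $\alpha(1-\alpha)/n$ \cite{Vovk2012}. For full conformal prediction, Bian and Barber \cite{Bian2023} proved that no such guarantee holds in general. Known positive results invoke algorithmic stability \cite{Liang2025}, bounds on the dimension of the function class \cite{Duchi2025}, or high-dimensional asymptotics for regularized regression \cite{GibbsCandes2025}. The following bounds need no condition of this kind.

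\begin{theorem} \label{thm:archive}
Let $\alpha \in (0,1)$ and $\rho = \max(\alpha, 1-\alpha)$. For every distribution of $(X,Y)$, every partial order and every $n$, the following holds.
\begin{enumerate}
\item[(a)] For every $h \ge 0$, $\Var(C_\alpha) \le \alpha(1-\alpha)/(n+1)$.
\item[(b)] If $h = 0$, then for every integer $k \ge 1$ and every $\varepsilon > 0$,
\begin{gather}
\myE C_\alpha^k \le \prod_{l=0}^{k-1} \Big( \alpha + \frac{\rho \, l}{n+1} \Big), \label{eq:moments} \\
\myP(C_\alpha \ge \alpha + \varepsilon) \le \exp\Big( - \frac{(n+1) \, \varepsilon^2}{2 \rho \, (\alpha + \varepsilon)} \Big). \label{eq:tail}
\end{gather}
Both bounds also hold with $1 - C_\alpha$ and $1 - \alpha$ in place of $C_\alpha$ and $\alpha$. In particular,
\[
\myP(|C_\alpha - \alpha| \ge \varepsilon) \le 2 \exp(-(n+1)\varepsilon^2/2).
\]
\end{enumerate}
\end{theorem}

If all outputs are equal and $h = 0$, the method is ordinary conformal prediction without covariates. Hence the constant in (a) cannot be improved as $n \to \infty$. The same is true of the exponent in \eqref{eq:tail} for $\alpha \le 1/2$ and small $\varepsilon$, which is the regime that governs the miss rates of prediction bounds. In this sense, no partial order is worse than having no covariate at all.

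For example, take $n = 5{,}114$, the size of the temperature archive in \cite{Walz2024}. By \eqref{eq:interval} and \eqref{eq:tail}, the probability that the nominal 95\% upper bound has a true miss rate above 6\% is less than $0.012$. Furthermore, integrating (a) gives
\[
\myE \int_0^1 (C_\alpha - \alpha)^2 \dd \alpha \le \frac{1}{6(n+1)},
\]
which is the value attained by the empirical CDF of $n+1$ uniform variables. Since $F^0_x \le F^\tau_x \le F^1_x$, the miss rate bounds carry over to the nonrandomized intervals that take their lower end from $F^1_x$ and their upper end from $F^0_x$. So they apply to conformal IDR as well.

\subsection{Conditioning on the model output} \label{sec:output}

Exact coverage given $X$ is not attainable with useful intervals and without assumptions \cite{Lei2014}. Mondrian conformal prediction \cite{Bostrom2021} settles for coverage on bins that are chosen in advance. Randomized EasyUQ needs no such choice. Call $H \subseteq \cX$ an upper set if $x \in H$ and $x \preceq x'$ imply $x' \in H$. Lower sets are defined analogously.

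\begin{theorem} \label{thm:output}
Let $h \ge 0$ and $\alpha \in (0,1)$.
\begin{enumerate}
\item[(a)] Let $H$ be a measurable upper set with $\myP(X \in H) > 0$. Then $\myP(U > 1 - \alpha \mid X \in H) \le \alpha$. If $h = 0$, then given the number $n_H$ of training outputs in $H$, the miss rate $\myP(U > 1-\alpha \mid X \in H, \cD)$ obeys the bound \eqref{eq:tail}, with $n_H$ in place of $n$. The mirror statements hold for lower sets and the event $U < \alpha$.
\item[(b)] Let $\cX = \real$, and suppose that isotonicity holds, in that $F_x(y) = \myP(Y \le y \mid X = x)$ is nonincreasing in $x$ for every $y$. Then for every interval $J$,
\[
\big| \myP(U \le \alpha, \, X \in J) - \alpha \, \myP(X \in J) \big| \le (n+1)^{-1/2}.
\]
\end{enumerate}
\end{theorem}

Part (a) matters for warnings. Given that the model output exceeds any fixed level, an upper prediction bound is as safe as a conformal bound that was trained on such cases only. Part (b) requires no smoothness, and it allows for point masses, as in precipitation.

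\section{Sharpness} \label{sec:sharp}

Calibration alone is cheap, since a forecast can achieve it by ignoring the model output. We measure overall quality by the continuous ranked probability score,
\[
\CRPS(F,y) = \int_{-\infty}^\infty \big(F(t) - \one\{y \le t\}\big)^2 \dd t .
\]

\begin{theorem} \label{thm:sharp}
Let $\cX = \real$. There is a universal constant $c$ such that the following holds for every distribution of $(X,Y)$ and every $n \ge 1$.
\begin{enumerate}
\item[(a)] Let $Y$ take values in a known interval of length $\ell$, and censor the forecast at its endpoints. Let $K$ have unit variance. Then
\[
\myE \, \CRPS(F^{\tau,h}_X, Y) \le \inf_G \, \myE \, \CRPS(G_X, Y) + c \, \ell \, n^{-2/3} + c \min(h, b h^2).
\]
The infimum is over all stochastically increasing families $(G_x)$, and $b \in (0,\infty]$ bounds the conditional densities of $Y$, with $b = \infty$ if there are none. For $h = 0$ the last term is absent.
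\item[(b)] For every threshold $y$, $\myE \, | F^\tau_X(y) - \hat F_X(y) | \le c \, n^{-2/3}$.
\end{enumerate}
\end{theorem}

The rate $n^{-2/3}$ is classical for least squares over monotone functions \cite{vandeGeer2000}, and Madrid Padilla et al.~\cite{Padilla2025} derived it for the in-sample CRPS error of IDR under isotonicity. No method can do better, even for binary outcomes.\footnote{Apply Assouad's lemma with $X$ uniform on $m = \lfloor n^{1/3} \rfloor$ cells, and success probability $1/4 + (2j-1)/(4m) \pm (m/n)^{1/2}/16$ in cell $j$.} The point of (a) is that exact calibration leaves this rate intact. For bounded densities, so does any bandwidth up to order $n^{-1/3}$. The proof works threshold by threshold, so for $h = 0$ it also covers unbounded outcomes under any finite weight measure on the thresholds.

Allen et al.~\cite{Allen2025} bound the expected thickness of the conformal IDR band by $14 n^{-1/6}$. Part (b) concerns a related, averaged quantity, and shows that for independent data the correction needed for calibration is far smaller. It also explains why basic EasyUQ tends to pass coarse calibration checks. Suppose that $Y$ has a continuous distribution, and that $(X,Y)$ has a density of at most $d$ with respect to the product of its marginals. Integrating (b) over the law of $Y$ gives
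\[
\myE \, | \hat F_X(Y) - U | \le c \, d \, n^{-2/3}.
\]
So the PIT of basic EasyUQ, spikes included, is within this Wasserstein distance of the uniform law. By the example in Section \ref{sec:assess}, some condition on the dependence is necessary.

\section{Discussion} \label{sec:discussion}

We have shown that there is no need to choose between the adaptivity of EasyUQ and the guarantees of conformal prediction. A single random label makes the isotonic fit exactly calibrated, with the reliability of a held-out calibration set of the same size, and at the optimal rate in terms of the CRPS. The unsmoothed method remains free of tuning. It is also invariant under strictly increasing transformations of the model output, without the exception that interpolation causes in basic EasyUQ.

Several limitations remain. The model and the bandwidth must be fixed independently of the archive. The results assume exchangeability or independence, whereas weather data are serially dependent. For $h > 0$ we have proved the sharp variance bound, but not the exponential tail bound. The smooth version pays for exactness with a random shift of order $h$, and we make no claim about its logarithmic score. Theorem \ref{thm:sharp} is restricted to real-valued output. On sparse partial orders the forecasts remain calibrated, but they may be uninformative. Finally, we have not carried out a numerical comparison.

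The proofs of Theorems \ref{thm:exact} and \ref{thm:archive} rest on a description of the level sets of the fit as solutions to a supermodular maximization problem. Total variation penalties admit a description of the same type. This suggests a route to equally reliable forecasts where isotonicity is far from true.

\appendix

\section{Rank scores and exact calibration} \label{app:exact}

Consider a finite set $S$ of $N$ cases, with labels $z$ and isotonic fit $\theta$. Lower and upper sets of cases refer to the order of their outputs. We use two classical facts \cite{Barlow1972}. First,
\begin{equation} \label{eq:minmax}
\theta_j = \min_{H \ni j} \, \max_{L \ni j} \ \frac{1}{|L \cap H|} \sum_{i \in L \cap H} z_i,
\end{equation}
where $H$ ranges over upper sets and $L$ over lower sets. So the fit is nondecreasing in each label, and 1-Lipschitz in the supremum norm. Second, $\sum_{i \in L} (z_i - \theta_i) \le 0$ for every lower set $L$, with equality for the sets $\{ \theta > \alpha \}$.

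Fix $\alpha \in (0,1)$. By the second fact,
\[
\sum_{i \in L} (z_i - \alpha) \le \sum_{i \in L} (\theta_i - \alpha) \le \sum_{i \in S} (\theta_i - \alpha)_+ ,
\]
with equality throughout for $L = \{\theta > \alpha\}$. Therefore
\begin{equation} \label{eq:level}
\{\theta > \alpha\} \ \text{ is the smallest lower set that attains } \ M = \max_L \sum_{i \in L} (z_i - \alpha).
\end{equation}
The lower sets of a subsample are the traces of the lower sets of $S$. Hence deleting a case with label exactly $\alpha$ changes neither $M$ nor the membership of any other case in $\{\theta > \alpha\}$.

Let $A(x)$ and $B(x)$ be the maxima of $\sum_{i \le n} (z_i - \alpha) \one\{X_i \in L\}$ over the lower sets $L \subseteq \cX$ that omit $x$ and that contain $x$, respectively. By \eqref{eq:level},
\begin{equation} \label{eq:criterion}
\Theta_x(z; \tau) > \alpha \iff B(x) + \tau - \alpha > A(x).
\end{equation}
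As $A$ is nondecreasing and $B$ is nonincreasing, $\Theta_x$ is nonincreasing in $x$.

We now let the labels rise from 0 to 1 over time $t \in \real$. If $h > 0$, put $z_j(t) = K((t - Y_j)/h)$. If $h = 0$, number the cases $1, \dots, N$ in the order of their tie-broken outcomes, and let $z_j$ rise linearly from 0 to 1 during $[j-1,j]$. Write $\theta(t)$ for the fit at time $t$, $\Lambda(t) = \{\theta(t) > \alpha\}$, and $M(t)$ for the maximum in \eqref{eq:level}.

Suppose that $j$ is the new case and $S - j$ is the archive. In both settings, the PIT equals $\theta_j(t)$ at the time $t$ at which $z_j(t) = \tau$. For $h > 0$, this time is $t = Y_j + hK^{-1}(\tau)$. So the probability over $\tau$ that the PIT is at most $\alpha$ equals
\begin{equation} \label{eq:score}
a_j(S) = 1 - \int \one\{ j \in \Lambda(t) \} \dd z_j(t).
\end{equation}
For $h = 0$, these numbers are isotonic counterparts of regression rank scores \cite{Gutenbrunner1992}, and they are the output of Edmonds' greedy algorithm \cite{Edmonds1970}. The next lemma says that the total score is fixed, and describes how it is redistributed when a case leaves.

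\begin{lemma} \label{lem:scores}
Let $v \in S$, and write $a_v = a_v(S)$.
\begin{enumerate}
\item[(a)] $\sum_{j \in S} a_j(S) = \alpha N$.
\item[(b)] There are numbers $f_j, g_j \ge 0$ for $j \ne v$ such that
\[
a_j(S - v) - a_j(S) = f_j - g_j, \qquad \sum_{j \ne v} f_j = (a_v - \alpha)_+, \qquad \sum_{j \ne v} g_j = (\alpha - a_v)_+ .
\]
\item[(c)] If $h = 0$, then $f_j = 0$ for $j < v$, and $g_j = 0$ for $j > v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $M$ is Lipschitz. The difference $M(s) - \sum_{j \in \Lambda(t)} (z_j(s) - \alpha)$ is nonnegative, and it vanishes at $s = t$. Hence
\begin{equation} \label{eq:derivative}
M'(t) = \sum_{j \in \Lambda(t)} z_j'(t) \quad \text{for almost all } t.
\end{equation}
Since $M(-\infty) = 0$ and $M(\infty) = (1-\alpha)N$, integration gives $\sum_j (1 - a_j(S)) = (1-\alpha)N$, which is (a).

Let $\tilde\Lambda(t)$ and $\tilde M(t)$ refer to $S - v$, with the same label paths, and define $t_0$ by $z_v(t_0) = \alpha$. Deleting $v$ has the same effect as setting its label to $\alpha$. As the fit is monotone in the labels, $\Lambda(t) - v \subseteq \tilde\Lambda(t)$ for $t \le t_0$, and $\tilde\Lambda(t) \subseteq \Lambda(t)$ for $t \ge t_0$. So
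\[
g_j = \int_{-\infty}^{t_0} \one\{ j \in \tilde\Lambda(t) \setminus \Lambda(t) \} \dd z_j(t), \qquad
f_j = \int_{t_0}^\infty \one\{ j \in \Lambda(t) \setminus \tilde\Lambda(t) \} \dd z_j(t)
\]
satisfy $a_j(S-v) - a_j(S) = f_j - g_j$, and (c) is immediate.

The difference $M - \tilde M$ vanishes at $-\infty$ and at $t_0$. Integrating \eqref{eq:derivative} for both samples up to $t_0$ yields
\[
\sum_{j \ne v} g_j = \int_{-\infty}^{t_0} \one\{ v \in \Lambda(t) \} \dd z_v(t) = (\alpha - a_v)_+ .
\]
The last step holds because $\Lambda(t)$ increases in $t$, so that $v$ enters it when its label passes $a_v$. Finally, (a) gives $\sum_{j \ne v} (f_j - g_j) = a_v - \alpha$, and the formula for $\sum f_j$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $S$ consist of all $n+1$ cases. By exchangeability and Lemma \ref{lem:scores}(a),
\[
\myP(U \le \alpha) = \myE \, a_{n+1}(S) = \frac{1}{n+1} \, \myE \sum_{j \in S} a_j(S) = \alpha. \qedhere
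\]
\end{proof}

\section{Concentration of the coverage} \label{app:archive}

\begin{proof}[Proof of Theorem \ref{thm:archive}(a)]
Let $S$ consist of the archive and two independent new cases $v$ and $w$. Then
\[
\Var(C_\alpha) = \myE \big[ (a_v(S - w) - \alpha) \, (a_w(S - v) - \alpha) \big].
\]
The score $a_w(S)$ is a symmetric function of the cases in $S - w$. By exchangeability and Lemma \ref{lem:scores}(a) for $S - w$, we have $\myE[ (a_v(S-w) - \alpha)(a_w(S) - \alpha) ] = 0$. Subtract this, and use the exchangeability of the $n+1$ cases in $S - v$, to obtain
\[
\Var(C_\alpha) = \frac{1}{n+1} \, \myE \sum_{j \ne v} (a_v(S-j) - \alpha) \, (f_j - g_j).
\]
The first factor in the sum lies in $[-\alpha, 1-\alpha]$. By Lemma \ref{lem:scores}(b), the sum is at most
\[
(1-\alpha)(a_v - \alpha)_+ + \alpha (\alpha - a_v)_+, \qquad \text{where } a_v = a_v(S).
\]
As $\myE a_v = \alpha$, the two positive parts have the same mean. This mean is at most $\alpha(1-\alpha)$, because $(a_v - \alpha)_+ \le (1-\alpha) a_v$.
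\end{proof}

For part (b) we count the sets of $k$ cases that are covered when the remaining cases serve as the archive. We reveal the members of such a set in the order of their outcomes, in the spirit of the sampling lemma of Karger et al.~\cite{Karger1995}. The count is controlled by the polynomials
\[
T_k(s) = \frac{1}{k!} \prod_{l=0}^{k-1} (s + \gamma l), \qquad T_0 = 1, \qquad \gamma = (1 - 2\alpha)_+ .
\]

\begin{lemma} \label{lem:poly}
If $k \ge 1$, $s \ge 0$ and $a \in [0,1]$, then $a \, T_{k-1}\big(s + (a - \alpha)_+\big) \le T_k(s+a) - T_k(s)$.
\end{lemma}

\begin{proof}
Assume $a > 0$. The coefficients of $T_k$ are nonnegative, so $T_k$ and $T_k'$ are nondecreasing and convex on $[0,\infty)$. A direct calculation gives $T_k(r) - T_k(r - \gamma) = \gamma \, T_{k-1}(r)$. Thus the mean of $T_k'$ over $[r - \gamma, r]$ is $T_{k-1}(r)$. For $\gamma = 0$, read this as $T_k'(r) = T_{k-1}(r)$.

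Suppose that $a \ge \gamma$. By the convexity of $T_k'$, its mean over $[s, s+a]$ is at least its mean over the concentric interval of length $\gamma$, which is $T_{k-1}(s + (a + \gamma)/2)$. Since $\gamma + 2\alpha \ge 1 \ge a$, we have $(a + \gamma)/2 \ge (a - \alpha)_+$, and the claim follows.

Suppose that $a < \gamma$, and put $r = s + a$. It suffices to show that the mean of $T_k'$ over $[s,r]$ is at least $T_{k-1}(r)$. If $r \ge \gamma$, this mean is at least the mean over $[r-\gamma, r]$, which is $T_{k-1}(r)$. If $r < \gamma$, it is at least the mean over $[0,r]$, which is
\[
\frac{T_k(r)}{r} = T_{k-1}(r) \, \frac{r + \gamma(k-1)}{kr} \ge T_{k-1}(r). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:archive}(b)]
Let $S$ consist of $N = n + k$ independent cases, numbered in the order of their tie-broken outcomes. Cases keep their numbers when others are deleted. By exchangeability,
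\begin{equation} \label{eq:count}
\myE C_\alpha^k = \binom{N}{k}^{-1} \myE \sum_{W \subseteq S, \, |W| = k} \ \prod_{j \in W} a_j\big( (S \setminus W) \cup \{j\} \big).
\end{equation}
Let $W = \{ j_1 < \dots < j_k \}$. By Lemma \ref{lem:scores}(c), deleting a later case cannot increase a score. So the factor that belongs to $j_l$ is at most $a_{j_l}(S \setminus \{ j_1, \dots, j_{l-1} \})$.

For any set $S$ of cases and any integer $i \ge 0$, define
\[
\Sigma_k(S,i) = \sum_{i < j_1 < \dots < j_k} \ \prod_{l=1}^k a_{j_l}\big(S \setminus \{ j_1, \dots, j_{l-1} \}\big),
\qquad m_i(S) = \sum_{j > i} a_j(S),
\]
where all indices range over $S$, and $\Sigma_0 = 1$. We claim that
\[
\Sigma_k(S,i) \le T_k(m_i(S)).
\]
This is trivial for $k = 0$. For the induction step, write $a_j = a_j(S)$ and $m_j = m_j(S)$. Lemma \ref{lem:scores}(b) and (c) give $m_j(S - j) = m_j + (a_j - \alpha)_+$. By the induction hypothesis and Lemma \ref{lem:poly},
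\begin{align*}
\Sigma_k(S,i) = \sum_{j > i} a_j \, \Sigma_{k-1}(S - j, j)
& \le \sum_{j > i} a_j \, T_{k-1}\big(m_j + (a_j - \alpha)_+\big) \\
& \le \sum_{j > i} \big[ T_k(m_j + a_j) - T_k(m_j) \big] = T_k(m_i),
\end{align*}
because the last sum telescopes and $T_k(0) = 0$. This proves the claim.

Since $m_0(S) = \alpha N$, the sum in \eqref{eq:count} is at most $T_k(\alpha N)$. Hence
\[
\myE C_\alpha^k \le \prod_{l=0}^{k-1} \frac{\alpha N + \gamma l}{N - l}
= \prod_{l=0}^{k-1} \Big( \alpha + \frac{(\alpha + \gamma) \, l}{N - l} \Big).
\]
As $\alpha + \gamma = \rho$ and $N - l \ge n+1$, this yields \eqref{eq:moments}.

Put $s = \rho/(n+1)$. The right-hand sides of \eqref{eq:moments} are the moments of a gamma distribution with shape $\alpha/s$ and scale $s$. So $\myE e^{\lambda C_\alpha} \le (1 - \lambda s)^{-\alpha/s}$ for $0 \le \lambda < 1/s$. Markov's inequality with $\lambda = \varepsilon/(s(\alpha + \varepsilon))$ gives
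\[
\myP(C_\alpha \ge \alpha + \varepsilon) \le \exp\Big( - \frac{\varepsilon - \alpha \log(1 + \varepsilon/\alpha)}{s} \Big).
\]
Now \eqref{eq:tail} follows from $u - \log(1+u) \ge u^2/(2(1+u))$ for $u \ge 0$.

Reversing the order of the outputs and of the tie-broken outcomes, and replacing $\tau$ with $1 - \tau$, turns $U$ into $1 - U$. Since $\myP(U = \alpha) = 0$, this gives the bounds for $1 - C_\alpha$. For the two-sided bound, note that the event in \eqref{eq:tail} is empty unless $\alpha + \varepsilon \le 1$.
\end{proof}

\section{Calibration on ranges of the model output} \label{app:output}

\begin{proof}[Proof of Theorem \ref{thm:output}]
(a) On the event $X \in H$, let $U_H$ be the PIT that results from using only the training cases in $H$. In \eqref{eq:minmax}, this restricts the minimum to upper sets inside $H$. So $U \le U_H$. Given which cases fall in $H$, those cases are independent draws from the conditional law. Apply Theorems \ref{thm:exact} and \ref{thm:archive} to them. The statements on lower sets follow by symmetry.

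(b) Every interval is a difference of two nested lower sets. So it suffices to show that
\begin{equation} \label{eq:twosided}
0 \le \alpha \, \myP(X \in L) - \myP(U \le \alpha, \, X \in L) \le (n+1)^{-1/2}
\end{equation}
for every lower set $L$ with $0 < \myP(X \in L) < 1$. The first inequality follows from (a). For the second, let $S$ consist of all $N = n+1$ cases, and identify $L$ with its trace on $S$. For any $t$, split the integral in \eqref{eq:score} at $t$ and use \eqref{eq:derivative}. This gives $\sum_{j \in L} (1 - a_j) \le M(t) + \sum_{j \in L} (1 - z_j(t))$, that is,
\begin{equation} \label{eq:gap}
\sum_{j \in L} (\alpha - a_j) \le M(t) - \sum_{j \in L} (z_j(t) - \alpha).
\end{equation}
The expectation of the left-hand side is $N$ times the middle term in \eqref{eq:twosided}.

We apply \eqref{eq:gap} to the labels $Z_j$ at a deterministic threshold. For $h > 0$, a threshold is a number $t$, and $Z_j = K((t - Y_j)/h)$. For $h = 0$, it is a pair $(y,u) \in \real \times [0,1]$, and $Z_j = \one\{(Y_j,V_j) \le (y,u)\}$. By isotonicity, $G_x = \myE[Z_j \mid X_j = x]$ is nonincreasing in $x$. For each $x$, it rises continuously from 0 to 1 with the threshold. For $h = 0$, this refers to the lexicographic order, with $G_x = (1-u) F_x(y-) + u F_x(y)$.

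Take the largest threshold at which $G_x \le \alpha$ for all $x \notin L$. At any larger threshold, $G_{x'} > \alpha$ for some $x' \notin L$, and hence $G_x > \alpha$ for all $x \in L$. By continuity, $G_x \ge \alpha$ on $L$ at the chosen threshold.

Consequently, the right-hand side of \eqref{eq:gap} is at most the largest absolute partial sum of the variables $Z_j - G_{X_j}$, taken to the left or to the right from the endpoint of $L$. Given the outputs, these partial sums form two martingales with $N$ increments in all, each of variance at most $1/4$. By Doob's inequality, the second moment of the maximum is at most $N$. So its mean is at most $N^{1/2}$, which proves \eqref{eq:twosided}.
\end{proof}

\section{Sharpness bounds} \label{app:sharp}

Here $\cX = \real$, so the lower sets form a chain. The letter $c$ denotes universal constants, and we may assume $n \ge 2$. Let $(X_i, Z_i)$ be independent copies of a pair $(X,Z) \in \real \times [0,1]$. Put $p^\tau(x) = \Theta_x(Z_1, \dots, Z_n; \tau)$, and let $p^*$ minimize $\myE (Z - p(X))^2$ over the nonincreasing functions $p$. For a level $\alpha \in (0,1)$ and a lower set $L$, write
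\[
Q(L) = \sum_{i=1}^n (Z_i - \alpha) \one\{X_i \in L\}, \qquad q(L) = \myE (Z - \alpha) \one\{X \in L\}.
\]
Let $L^* = \{p^* > \alpha\}$, $e(L) = q(L^*) - q(L)$, and $M_n = \max_L Q(L)$. The projection $p^*$ satisfies $\myE (Z - p^*(X)) \one\{X \in L\} \le 0$, with equality at $L^*$. Hence
\begin{equation} \label{eq:margin}
e(L) \ge \myE \, |p^*(X) - \alpha| \, \one\{X \in L \triangle L^*\} \ge 0.
\end{equation}
Define the centered process $W(L) = Q(L) - Q(L^*) + n e(L)$, and
\[
R_n = \sup_L \, \big( W(L) - n e(L)/2 \big).
\]
It follows from the definitions that
\begin{equation} \label{eq:near}
M_n \le Q(L^*) + R_n, \qquad e(L) \le 2 (R_n + 1)/n \ \text{ whenever } \ Q(L) \ge M_n - 1.
\end{equation}

\begin{lemma} \label{lem:maximal}
Let $v = \alpha(1-\alpha)$. There is a function $r(\alpha) \ge 1$ such that
\[
\myE R_n + \myE R_{n+1} \le c \, r(\alpha), \qquad \int_{1/n}^{1 - 1/n} \frac{r(\alpha)}{v} \dd \alpha \le c \, n^{1/3}.
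\]
\end{lemma}

\begin{proof}
Put $\delta = n^{-1/3} v^{1/2}$, $\mu = \myP(|p^*(X) - \alpha| \le \delta)$, and $r = (n v \mu)^{1/2} + 1 + v/\delta$. Let $I = L \triangle L^*$. As $L$ and $L^*$ are nested, $|\myE (Z - \alpha) \one\{X \in I\}| = e(L)$. By \eqref{eq:margin}, $\myP(X \in I) \le \mu + e(L)/\delta$. Since $(Z - \alpha)^2 \le v + (1 - 2\alpha)(Z - \alpha)$, we obtain
\[
\sigma^2(L) := \myE (Z-\alpha)^2 \one\{X \in I\} \le v \mu + (1 + v/\delta) \, e(L).
\]
For $j \ge 0$, let $W_j$ be the supremum of $|W(L)|$ over the sets with $n e(L) \le 2^j r$. These sets satisfy $n \sigma^2(L) \le 2^{j+1} r^2$.

On either side of $L^*$ the sets $I$ are nested. After symmetrization, $W$ is thus a sequence of partial sums with independent signs. The inequalities of Doob and Khintchine bound its fourth maximal moment by $c \, \myE (\sum_i \xi_i^2)^2$, where $\xi_i$ is $Z_i - \alpha$ times the indicator that $X_i$ lies in the union of the sets $I$. As $|\xi_i| \le 1$ and $r \ge 1$, this gives $\myE W_j^4 \le c \, 4^j r^4$. Therefore
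\[
\myE R_n \le \myE W_0 + \sum_{j \ge 1} \myE (W_j - 2^{j-2} r)_+
\le c \, r + \sum_{j \ge 1} \frac{\myE W_j^4}{(2^{j-2} r)^3} \le c \, r .
\]
The same argument, with the same $\delta$, applies to $R_{n+1}$.

By the inequality of arithmetic and geometric means,
\[
r/v \le n^{1/3} \big( \mu/\delta + 2 v^{-1/2} \big) + 1/v .
\]
The last two terms contribute at most $c \, n^{1/3}$ to the integral. It remains to bound $\int_0^1 (\mu/\delta) \dd \alpha$. Write $\alpha = \sin^2 \phi$ and $p^*(X) = \sin^2 \psi$, with angles in $[0, \pi/2]$. Then
\[
|\alpha - p^*(X)| = |\sin(\phi - \psi)| \sin(\phi + \psi) \ge |\sin(\phi - \psi)| \, v^{1/2}.
\]
So $|\alpha - p^*(X)| \le \delta$ implies $|\phi - \psi| \le \pi n^{-1/3}/2$. As $\mathrm{d}\alpha/\delta = 2 n^{1/3} \dd \phi$, Fubini's theorem gives $\int_0^1 (\mu/\delta) \dd \alpha \le 2\pi$.
\end{proof}

\begin{lemma} \label{lem:regret}
For every $\tau \in [0,1]$, the set $L^\tau = \{ x : p^\tau(x) > \alpha \}$ satisfies $Q(L^\tau) \ge M_n - 1$. Moreover,
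\[
\myE (Z - p^\tau(X))^2 - \myE (Z - p^*(X))^2 \le c \, n^{-2/3}.
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:criterion} and the identity $\max(A(x), B(x)) = M_n$. If $\tau > \alpha$, then $L^\tau$ is the union of all $L$ with $Q(L) > M_n - (\tau - \alpha)$. If $\tau \le \alpha$, it is the intersection of all $L$ with $Q(L) \ge M_n - (\alpha - \tau)$. The lower sets form a chain, so $L^\tau$ has the same trace on the finite sample as one of these sets. This proves the first claim.

For $p \in [0,1]$ we have $(Z - p)^2 = Z^2 - 2 \int_0^1 (Z - \alpha) \one\{p > \alpha\} \dd \alpha$. So the excess risk equals $2 \int_0^1 \myE \, e(L^\tau) \dd \alpha$. On $[1/n, 1 - 1/n]$ apply \eqref{eq:near} and Lemma \ref{lem:maximal}, and elsewhere use $e \le 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Fix a threshold $y$, let $\eta(x) = F_x(y)$, and let $p^*$ be the projection for the label $Z = \one\{Y \le y\}$. Let $\|\cdot\|$ be the $L_2$ norm under the law of $X$, and put $\Delta(p) = \|p - \eta\|^2 - \|p^* - \eta\|^2$. For every stochastically increasing family, $G_x(y)$ is nonincreasing in $x$. So the excess CRPS is at most the integral of $\myE \, \Delta(F^{\tau,h}_\cdot(y))$ over the range of $Y$. For $h = 0$, the claim is now Lemma \ref{lem:regret}.

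Let $h > 0$, and condition on $\zeta = K^{-1}(\tau)$. The labels in \eqref{eq:smooth} are independent and identically distributed, with regression function
\[
\eta_h(x) = \int F_x\big(y + h(\zeta - \zeta')\big) \dd K(\zeta').
\]
Let $\Delta_h$ be the excess risk for these labels. For nonincreasing $p$ we have $\|p - p^*\|^2 \le \Delta(p)$, and so
\[
\Delta(p) \le \Delta_h(p) + 2 \, \|p - p^*\| \, \|\eta_h - \eta\| \le \Delta_h(p) + \tfrac12 \Delta(p) + 2 \, \|\eta_h - \eta\|^2 .
\]
By Lemma \ref{lem:regret}, the mean of $\Delta(F^{\tau,h}_\cdot(y))$ given $\zeta$ is at most $c \, n^{-2/3} + 4 \|\eta_h - \eta\|^2$. Finally,
\[
\int \big(F_x(y + s) - F_x(y)\big)^2 \dd y \le \min(|s|, b s^2)
\]
for all $s$. Apply this with $s = h(\zeta - \zeta')$, where $\myE (\zeta - \zeta')^2 = 2$. By Jensen's inequality, $\int \myE \|\eta_h - \eta\|^2 \dd y \le 2 \min(h, b h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
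Let $Z = \one\{Y \le y\}$ and $\hat L = \{ x : \hat F_x(y) > \alpha \}$. By \eqref{eq:level}, $Q(\hat L) = M_n$. Let $g(x)$ be the probability over $\tau$ that $x \in L^\tau \triangle \hat L$. The quantity to be bounded is $\int_0^1 \myE g(X) \dd \alpha$. By \eqref{eq:criterion},
\[
g(x) = \begin{cases}
(1 - \alpha - A(x) + B(x))_+, & x \notin \hat L, \\
(\alpha + A(x) - B(x))_+, & x \in \hat L.
\end{cases}
\]
Adding the new case to the sample gives $M_{n+1} = \max(A(X), B(X) + Z - \alpha)$. Since $A = M_n$ off $\hat L$, and $B = M_n$ on $\hat L$, we find that
\[
M_{n+1} - M_n - (Z - \alpha) \one\{X \in \hat L\} = g(X) \big[ Z \, \one\{X \notin \hat L\} + (1 - Z) \, \one\{X \in \hat L\} \big].
\]
The increment $M_{n+1} - M_n$ is at most the contribution of the new case to the smallest maximizer in the enlarged sample. By exchangeability and \eqref{eq:near}, its mean is at most
\[
\frac{\myE M_{n+1}}{n+1} \le q(L^*) + \frac{\myE R_{n+1}}{n+1}.
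\]
Also, $\myE (Z - \alpha) \one\{X \in \hat L\} = q(L^*) - \myE \, e(\hat L)$. So \eqref{eq:near} and Lemma \ref{lem:maximal} give
\begin{equation} \label{eq:addone}
\myE \, g(X) \big[ Z \, \one\{X \notin \hat L\} + (1 - Z) \, \one\{X \in \hat L\} \big] \le c \, r(\alpha)/n .
\end{equation}

It remains to replace $Z$ with $\alpha$ in \eqref{eq:addone}. Each of the sets $L^\tau \cup \hat L$ and $L^\tau \cap \hat L$ equals $L^\tau$ or $\hat L$. By Lemma \ref{lem:regret}, the bound \eqref{eq:near} applies to both. Therefore
\begin{align*}
\myE \, g(X) (\alpha - Z) \one\{X \notin \hat L\} & = \myE \big[ q(\hat L) - q(L^\tau \cup \hat L) \big] \le \myE \, e(L^\tau \cup \hat L) \le c \, r(\alpha)/n, \\
\myE \, g(X) (Z - \alpha) \one\{X \in \hat L\} & = \myE \big[ q(\hat L) - q(L^\tau \cap \hat L) \big] \le \myE \, e(L^\tau \cap \hat L) \le c \, r(\alpha)/n .
\end{align*}
Adding these two bounds to \eqref{eq:addone} yields
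\[
\myE \, g(X) \big[ \alpha \, \one\{X \notin \hat L\} + (1 - \alpha) \, \one\{X \in \hat L\} \big] \le c \, r(\alpha)/n .
\]
Hence $\myE g(X) \le c \, r(\alpha)/(n v)$. Integrate over $[1/n, 1-1/n]$ by Lemma \ref{lem:maximal}, and use $g \le 1$ elsewhere.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Allen2025} S.~Allen, G.~Gavrilopoulos, A.~Henzi, G.-R.~Kleger, and J.~Ziegel. In-sample calibration yields conformal calibration guarantees. arXiv:2503.03841, 2025.

\bibitem{Barlow1972} R.~E.~Barlow, D.~J.~Bartholomew, J.~M.~Bremner, and H.~D.~Brunk. \emph{Statistical Inference under Order Restrictions}. Wiley, 1972.

\bibitem{Bian2023} M.~Bian and R.~F.~Barber. Training-conditional coverage for distribution-free predictive inference. \emph{Electron.\ J.\ Stat.}, 17:2044--2066, 2023.

\bibitem{Biegert2026} T.~Biegert, J.~Resin, A.~Jordan, and S.~Lerch. On the calibration of isotonic distributional regression. arXiv:2610.31258, 2026.

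\bibitem{Bostrom2021} H.~Bostr\"om, U.~Johansson, and T.~L\"ofstr\"om. Mondrian conformal predictive distributions. \emph{Proc.\ Mach.\ Learn.\ Res.}, 152, 2021.

\bibitem{Duchi2025} J.~C.~Duchi. Sample-conditional coverage in split-conformal prediction. In \emph{Advances in Neural Information Processing Systems}, volume 38, 2025.

\bibitem{Edmonds1970} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{GibbsCandes2025} I.~Gibbs and E.~J.~Cand\`es. Characterizing the training-conditional coverage of full conformal inference in high dimensions. arXiv:2502.20579, 2025.

\bibitem{Gibbs2025} I.~Gibbs, J.~J.~Cherian, and E.~J.~Cand\`es. Conformal prediction with conditional guarantees. \emph{J.\ R.\ Stat.\ Soc.\ Ser.\ B}, 87, 2025.

\bibitem{Gneiting2007} T.~Gneiting, F.~Balabdaoui, and A.~E.~Raftery. Probabilistic forecasts, calibration and sharpness. \emph{J.\ R.\ Stat.\ Soc.\ Ser.\ B}, 69:243--268, 2007.

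\bibitem{Gutenbrunner1992} C.~Gutenbrunner and J.~Jure\v{c}kov\'a. Regression rank scores and regression quantiles. \emph{Ann.\ Statist.}, 20:305--330, 1992.

\bibitem{Henzi2021} A.~Henzi, J.~F.~Ziegel, and T.~Gneiting. Isotonic distributional regression. \emph{J.\ R.\ Stat.\ Soc.\ Ser.\ B}, 83:963--993, 2021.

\bibitem{Karger1995} D.~R.~Karger, P.~N.~Klein, and R.~E.~Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J.\ ACM}, 42:321--328, 1995.

\bibitem{Lei2014} J.~Lei and L.~Wasserman. Distribution-free prediction bands for non-parametric regression. \emph{J.\ R.\ Stat.\ Soc.\ Ser.\ B}, 76:71--96, 2014.

\bibitem{Liang2025} R.~Liang and R.~F.~Barber. Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. \emph{Ann.\ Statist.}, 53, 2025.

\bibitem{Padilla2025} C.~M.~Madrid Padilla, O.~H.~Madrid Padilla, and S.~Chatterjee. Risk bounds for distributional regression. arXiv:2505.09075, 2025.

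\bibitem{vandeGeer2000} S.~van de Geer. \emph{Empirical Processes in M-Estimation}. Cambridge University Press, 2000.

\bibitem{vanderLaan2025} L.~van der Laan and A.~Alaa. Generalized Venn and Venn-Abers calibration with applications in conformal prediction. In \emph{International Conference on Machine Learning}, 2025.

\bibitem{Vovk2012} V.~Vovk. Conditional validity of inductive conformal predictors. \emph{Proc.\ Mach.\ Learn.\ Res.}, 25:475--490, 2012.

\bibitem{Vovk2014} V.~Vovk and I.~Petej. Venn--Abers predictors. In \emph{Uncertainty in Artificial Intelligence}, pages 829--838, 2014.

\bibitem{Vovk2019} V.~Vovk, J.~Shen, V.~Manokhin, and M.~Xie. Nonparametric predictive distributions based on conformal prediction. \emph{Mach.\ Learn.}, 108:445--474, 2019.

\bibitem{Walz2024} E.-M.~Walz, A.~Henzi, J.~Ziegel, and T.~Gneiting. Easy Uncertainty Quantification (EasyUQ): Generating predictive distributions from single-valued model output. \emph{SIAM Rev.}, 66:91--122, 2024.

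\end{thebibliography}

\end{document}
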